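# On the Locking of Distillable Entanglement: Can One Bit Be Worth Many Ebits?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how much distillable entanglement two parties can lose when one of them discards a small register, if classical communication is free in both directions. We construct states of $O(m)$ qubits whose distillable entanglement falls from $m$ to at most $m/\sqrt2+O(1)$ when one classical bit is discarded. For larger states, discarding $O(\log m)$ bits takes it from $m$ to $o(1)$. Two-way distillable entanglement is therefore lockable, which answers the entanglement part of Problem 25 of the IQOQI list of open quantum problems. In this it differs from the coherent information and the relative entropy of entanglement, which bound it from below and above and cannot be locked.

## I. Introduction

Distillation turns noisy shared quantum states into maximally entangled qubit pairs, or *ebits* [1]. The best rate under local operations and two-way classical communication (LOCC) is the *distillable entanglement*. This paper concerns how that rate responds to the loss of a small part of the state.

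A correlation measure is *lockable* if discarding one qubit can lower it by an arbitrarily large amount. The effect was first found for the classical correlation of a quantum state [2], and later for the entanglement cost, the logarithmic negativity [3] and the squashed entanglement [4]. Whether two-way distillable entanglement is lockable is asked in [5] and recorded as open in [6].

Our theme, that a little help can be worth a lot, follows the work of Noorzad, Effros, Langberg and Ho on multiple access channels [7]. They use a random table of good and bad entries with two opposing properties. Encoders acting on their own cannot exploit the good entries. Yet a facilitator sending roughly $\log m$ bits can steer them to one, and the resulting gain is linear in $m$.

Our states can be described in similar terms, by tables indexed by Bell states. A short flag tells the parties which entries are good, and so which local measurements to make. The measurements for different flags are incompatible, so acting on a wrong guess destroys the entanglement.

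Could a cleverer protocol do without the flag? It might test flags gently, process many copies jointly, or spend ebits from earlier copies to inspect later ones. We limit all such protocols at once. We place the unflagged state on a line of Hermitian operators, along which the fidelity of any protocol is a polynomial. A high rate forces this polynomial to nearly vanish to high order at one end of the line. A classical estimate then makes it small at our state.

Section II reviews what is known, and Section III states the result.

## II. Prior Work

Logarithms are to base 2. Let $\Phi$ be the projector onto $(|00\rangle+|11\rangle)/\sqrt2$, and let $X^\Gamma$ be the partial transpose of an operator $X$ on Bob's systems.

For a channel $\Lambda$ whose output consists of $k$ qubit pairs, define
$$f_\Lambda(X)=\operatorname{tr}\big[\Phi^{\otimes k}\Lambda(X)\big].$$
A rate $E$ is achievable for a state $\rho$ if there are LOCC channels $\Lambda_n$ with at least $nE$ output pairs and $f_{\Lambda_n}(\rho^{\otimes n})\to1$. The supremum of the achievable rates is $E_D(\rho)$.

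Rains [8] studied the larger class of *PPT operations*, the channels $\Lambda$ for which $\Lambda'(X)=\Lambda(X^\Gamma)^\Gamma$ is also a channel. We write $E_{\rm PPT}(\rho)\ge E_D(\rho)$ for the corresponding rate. Every PPT operation satisfies
$$0\le f_\Lambda(X)\le1\ \text{ for states }X,\qquad |f_\Lambda(X)|\le2^{-k}\|X^\Gamma\|_1\ \text{ for Hermitian }X.\tag{1}$$
Indeed, $f_\Lambda(X)=\operatorname{tr}[(\Phi^{\otimes k})^\Gamma\Lambda'(X^\Gamma)]$, the operator $(\Phi^{\otimes k})^\Gamma$ has operator norm $2^{-k}$, and $\Lambda'$ does not increase the trace norm. In particular, $E_{\rm PPT}(\rho)\le\log\|\rho^\Gamma\|_1$.

The standard lower bound on $E_D$ is the coherent information [1], [9]. For a Bell-diagonal state on $k$ pairs it equals $k$ minus the entropy of the state, and is called the hashing bound. A standard upper bound is the relative entropy of entanglement. Each drops by at most 2 when a qubit is discarded (see [3] for the latter), so neither can exhibit locking.

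Distillable entanglement with *one-way* communication is known to be lockable [6], and the distillable key of irreducible private states is known not to be [10]. Recent work on bound entanglement [11] shows that two-way rates vanish for particular states, which is a different question.

Our proof draws on the following earlier ideas.

- A hidden choice of measurement basis is the locking mechanism of [2].
- Operators with small partial transposes underlie data hiding [12] and the private states of [13].
- Leditzky, Datta and Smith [14] bound $E_D$ by decomposing a state into simpler states. One term of our decomposition is not positive, as in the dual of Rains' single-copy program [8].
- Treating a success probability as a bounded polynomial is the method of [15]. It is combined with a high-order vanishing condition in [16].
- The estimate we need for such polynomials is due to Lorentz [17]; see also [18].

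## III. The Flagged Source: Model and Result

Let $\rho_1,\dots,\rho_K$ be states shared by Alice and Bob. For each copy, a source chooses $t\in\{1,\dots,K\}$ uniformly and independently and prepares $\rho_t$. If Alice receives $t$ in a register $T$, each copy is in the *flagged state*
$$\hat\rho=\frac1K\sum_{t=1}^K|t\rangle\langle t|_T\otimes\rho_t .$$
If she discards $T$, each copy is in the *unflagged state*
$$\rho=\frac1K\sum_{t=1}^K\rho_t .$$
The $\log K$ bits of the flag play the part of the cooperation rate in [7].

**Theorem 1.** *For all integers $m\ge1$ and $K\ge2$, there are Bell-diagonal states $\rho_1,\dots,\rho_K$ on $(88K+1)m$ qubit pairs such that $E_D(\hat\rho)=E_{\rm PPT}(\hat\rho)=m$, while*
$$E_D(\rho)\le E_{\rm PPT}(\rho)\le\frac{m+\log K+2}{\sqrt K}.$$
*The same states satisfy*
$$E_D(\rho)\ge\frac{m-\log m}{K}-3 .$$

With $K=2$, the loss of one bit lowers the rate from $m$ to at most $(m+3)/\sqrt2$. Thus $E_D$ and $E_{\rm PPT}$ are both lockable, and the drop can be proportional to the total number of qubits. With $K=m^3$, the loss of $\lceil3\log m\rceil$ bits lowers the rate from $m$ to $O(m^{-1/2})$.

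The theorem has two further consequences. Here $Q_2$ denotes the quantum capacity of a channel assisted by two-way classical communication.

**Corollary 2.**

*(a) For every $m\ge17$ there is a state with $E_D\ge m-1$ that has $E_D\le m/2+2$ after one qubit is discarded.*

*(b) For all $m\ge 1$ and $K\ge 2$ there is a Pauli channel with $Q_2\le(m+\log K+2)/\sqrt K$ that has $Q_2\ge m$ if, at each use, the receiver is given $\log K$ bits about the noise.*

Section IV constructs the states. Section V treats the flagged state and Section VI the unflagged state, and together they prove Theorem 1. The lemmas and the corollary are proved in the appendices.

## IV. State Construction

Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices. For $x,z\in\mathbb F_2$, let $\beta_{xz}$ be the Bell projector obtained by applying $\mathsf X^x\mathsf Z^z$ to Bob's half of $\Phi$. If both parties measure $\mathsf Z$ on this state, their outcomes add to $x$. If both measure $\mathsf X$, their outcomes add to $z$.

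A Bell state $\beta_w$ on $N$ pairs has a label $w\in\mathbb F_2^{2N}$. For a real function $h$ of the label, put
$$D(h)=4^{-N}\sum_wh(w)\beta_w,\qquad\|h\|_\Gamma=\|D(h)^\Gamma\|_1 .$$
The operator $D(h)$ is positive exactly when $h\ge0$, and its trace is the average of $h$. We have $\|1\|_\Gamma=1$ and $|\operatorname{tr}D(h)|\le\|h\|_\Gamma$. The norm $\|\cdot\|_\Gamma$ is multiplicative on products of functions of disjoint sets of pairs.

Let $L=44mK$ and $N=m+2L$. Divide the pairs into $m$ *data pairs*, with label $v\in\mathbb F_2^{2m}$, and $L$ *cells* of two pairs each. Cell $a$ has label $(u_{a,0},u_{a,1})$, where $u_{a,0}\in\mathbb F_2^2$ lists its two $x$-bits and $u_{a,1}\in\mathbb F_2^2$ its two $z$-bits. Write $u$ for the list of all cell labels, and let $q(y_1,y_2)=y_1y_2$.

Given bits $b_{ta}\in\{0,1\}$ and vectors $g_{ta}\in\mathbb F_2^{2m}$, for $1\le t\le K$ and $1\le a\le L$, define
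$$G_t(u)=\sum_{a=1}^L q(u_{a,b_{ta}})\,g_{ta},\qquad h_t(u,v)=4^m\,\mathbf 1[v=G_t(u)].\tag{2}$$
View the labels as a table with rows $u$ and columns $v$, and call the entry $(u,v)$ *$t$-good* if $v=G_t(u)$. Then $D(h_t)$ is the uniform mixture of the $t$-good Bell states.

We need two properties. The first concerns the entries that are good for all flags at once, which form the support of the Riesz product $\prod_th_t$. To local parties, this nonnegative function should look like $\sum_th_t-(K-1)$. That will keep the rate low without the flag. The second is that parties who know $t$ can locate the $t$-good entry of their row. That will make the rate high with the flag.

**Lemma 3.** *The bits $b_{ta}$ and vectors $g_{ta}$ can be chosen so that the following hold.*

*(1) The function*
$$e=\prod_{t=1}^Kh_t-\sum_{t=1}^Kh_t+(K-1)$$
*satisfies $\|e\|_\Gamma\le4^{-mK}$.*

*(2) For each $t$, every row has exactly one $t$-good entry, and its column depends only on $(u_{a,b_{ta}})_{a=1}^L$. Moreover, $\|h_t\|_\Gamma=2^m$.*

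**State Definition:** Fix a choice as in Lemma 3 and set $\rho_t=D(h_t)$.

## V. Lower and Upper Bounds for the Flagged State

Alice reads $t$ and announces it. In each cell $a$, both parties measure their two qubits, using $\mathsf Z$ if $b_{ta}=0$ and $\mathsf X$ if $b_{ta}=1$. Alice sends her outcomes to Bob, who adds them to his own and obtains $u_{a,b_{ta}}$ for every $a$.

By property (2), Bob now knows the label $v=G_t(u)$ of the data pairs. He applies the matching Pauli correction, which leaves them in the state $\Phi^{\otimes m}$. Hence $E_D(\hat\rho)\ge m$. This protocol uses a single copy and makes no error.

Property (2) also gives $\|\hat\rho^\Gamma\|_1=\frac1K\sum_t\|h_t\|_\Gamma=2^m$. By (1), $E_{\rm PPT}(\hat\rho)\le m$, so both rates equal $m$.

## VI. Lower and Upper Bounds for the Unflagged State

For the lower bound, the parties guess the flag and then test the result. We may assume $K\le m$, since otherwise the bound is negative.

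They run the protocol of Section V as if $t=1$. The output has fidelity at least $1/K$ with $\Phi^{\otimes m}$. A $U\otimes\bar U$ twirl turns it into
$$p\,\Phi^{\otimes m}+(1-p)\,4^{-m}I,\qquad p\ge 1/K-4^{-m}>0 .$$
They then measure $\mathsf Z$ on $j=\lceil\log m\rceil$ pairs and keep the other $m-j$ pairs if their outcomes agree. This happens with probability $\pi=p+(1-p)2^{-j}$. The kept state is Bell-diagonal, with entropy at most $1+2(m-j)(1-p)2^{-j}/\pi$. Hashing therefore gives
$$E_D(\rho)\ge\pi(m-j)-\pi-2(m-j)(1-p)2^{-j}\ge p(m-j)-2\ge\frac{m-\log m}{K}-3 .$$

We turn to the upper bound. The first step is to write $\rho$ as a small multiple of a state plus an operator whose partial transpose has trace norm close to one.

Let $\delta=4^{-mK}\le1/16$ and $\eta=\operatorname{tr}D(e)$. By property (1), $|\eta|\le\delta$. The function $\prod_th_t$ is nonnegative and has average $1+\eta$. Define
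$$\epsilon=\frac{1+\eta}{K},\qquad R=\frac{D\big(\prod_th_t\big)}{1+\eta},\qquad\sigma=\frac{D(K-1-e)}{K-1-\eta}.$$
Then $0<\epsilon<1$, the operator $R$ is a state, and $\sigma$ is Hermitian with trace one. We do not claim that $\sigma$ is positive. The definition of $e$ gives
$$\rho=(1-\epsilon)\sigma+\epsilon R.\tag{3}$$

Write $s=\|\sigma^\Gamma\|_1$ and $r=\|R^\Gamma\|_1$. Both are at least one, and Lemma 3 yields
$$s\le\frac{K-1+\delta}{K-1-\delta}\le\frac{1+\delta}{1-\delta},\qquad r\le\frac{K2^m+K-1+\delta}{1-\delta}\le K2^{m+1}.\tag{4}$$

We now show, using only (3), that
$$E_{\rm PPT}(\rho)\le\log s+\sqrt\epsilon\,\log r.\tag{5}$$
The tool is the following estimate for polynomials with a zero of high order [17], [18].

**Lemma 4.** *Let $0<\epsilon<1$ and $\sqrt\epsilon<\theta<1$. There is a constant $\gamma=\gamma(\epsilon,\theta)<1$ such that every polynomial $P$ of degree at most $n$ with a zero of order at least $\theta n$ at the origin satisfies*
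$$|P(\epsilon)|\le\gamma^n\max_{\theta^2\le\lambda\le1}|P(\lambda)| .$$

Fix a rate $E$ larger than the right side of (5). Choose $\theta\in(\sqrt\epsilon,1)$ with $E>\log s+\theta\log r$. Let $\Lambda$ be any PPT operation on $n$ copies with $k\ge nE$ output pairs, and define
$$\omega(\lambda)=(1-\lambda)\sigma+\lambda R,\qquad F(\lambda)=f_\Lambda\big(\omega(\lambda)^{\otimes n}\big).$$
By (3), $F(\epsilon)$ is the fidelity that $\Lambda$ achieves on $\rho^{\otimes n}$.

For $\epsilon\le\lambda\le1$, the operator $\omega(\lambda)$ is a convex combination of the states $\omega(\epsilon)=\rho$ and $\omega(1)=R$. It is therefore a state, and (1) gives
$$0\le F(\lambda)\le1\qquad(\epsilon\le\lambda\le1).\tag{6}$$

For $S\subseteq\{1,\dots,n\}$, let $X_S$ be the tensor product with $R$ in the positions of $S$ and $\sigma$ elsewhere. Expanding the tensor power,
$$F(\lambda)=\sum_S\lambda^{|S|}(1-\lambda)^{n-|S|}f_\Lambda(X_S).$$
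Write $F=F_0+F_1$, where $F_0$ collects the terms with $|S|<\theta n$. For each of these terms, (1) gives
$$|f_\Lambda(X_S)|\le2^{-k}s^{\,n-|S|}r^{|S|}\le\zeta^n,\qquad\text{where }\ \zeta=2^{-E}s\,r^\theta<1 .$$
For $0\le\lambda\le1$, the weights $\lambda^{|S|}(1-\lambda)^{n-|S|}$ are nonnegative and sum to one. Hence
$$|F_0(\lambda)|\le\zeta^n\qquad(0\le\lambda\le1).\tag{7}$$

The polynomial $F_1$ has degree at most $n$ and a zero of order at least $\theta n$ at the origin. Since $\theta^2>\epsilon$, (6) and (7) show that $|F_1|\le2$ on $[\theta^2,1]$. Lemma 4 now gives
$$F(\epsilon)\le\zeta^n+2\gamma^n .$$
So at rate $E$ the fidelity of every protocol tends to zero exponentially. This proves (5).

It remains to substitute (4). Since $\delta\le1/16$, we have $\log s\le3\delta$. Also $\sqrt\epsilon\le(1+\delta/2)/\sqrt K$ and $\log r\le m+\log K+1\le2mK$. Therefore
$$\sqrt K\,E_{\rm PPT}(\rho)\le m+\log K+1+\delta\big(3\sqrt K+mK\big).$$
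The last term is at most $4mK\cdot4^{-mK}\le1/2$, because $mK\ge2$. This completes the proof of Theorem 1. ∎

## VII. Conclusion

We have shown that two-way distillable entanglement is lockable. One bit can hold a constant fraction of it, and a flag of logarithmic length can hold almost all of it. Our bounds place the fraction that survives the loss of a $K$-valued flag between about $1/K$ and $1/\sqrt K$, and we do not know its exact value for these states. We also do not know whether a single qubit can lower a large rate by an unbounded factor. The second part of Problem 25 concerns secret key and is not treated here.

## Appendix A: Proof of Lemma 3

On one pair,
$$\beta_{xz}=\tfrac14\big(I+(-1)^x\,\mathsf Z\otimes\mathsf Z+(-1)^z\,\mathsf X\otimes\mathsf X-(-1)^{x+z}\,\mathsf Y\otimes\mathsf Y\big).$$
Partial transposition changes only the sign of the last term, so
$$\beta_{xz}^\Gamma=\tfrac12\sum_{x',z'}(-1)^{(x+x')(z+z')}\beta_{x'z'} .$$
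On $\nu$ pairs it follows that $D(h)^\Gamma=D(h^\Gamma)$, where
$$h^\Gamma(x',z')=2^{-\nu}\sum_{x,z\in\mathbb F_2^\nu}(-1)^{(x+x')\cdot(z+z')}h(x,z).\tag{8}$$
Thus $\|h\|_\Gamma$ is the average of $|h^\Gamma|$. We record four facts.

**(i)** If $h$ depends only on $x$, or only on $z$, then $h^\Gamma=h$. To see this, sum (8) over the other variable.

**(ii)** On the data pairs, $h(v)=4^m\mathbf 1[v=c]$ has $|h^\Gamma|=2^m$ everywhere. This is immediate from (8).

**(iii)** On the data pairs, $h(v)=(-1)^{\alpha\cdot v}$ has $h^\Gamma=\pm h$. Indeed, $D(h)$ is a multiple of a tensor product of operators $\mathsf P\otimes\mathsf P$, with each $\mathsf P\in\{I,\mathsf X,\mathsf Y,\mathsf Z\}$.

**(iv)** On one cell, $h(x,z)=(-1)^{q(x)+q(z)}$ has $\|h\|_\Gamma=1/2$. To see this, use $\sum_z(-1)^{q(z)+y\cdot z}=2(-1)^{q(y)}$ in (8) to get
$$h^\Gamma(x',z')=\tfrac12\sum_{x\in\mathbb F_2^2}(-1)^{q(x)+q(x+x')+(x+x')\cdot z'} .$$
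The exponent is affine in $x$, with linear part $x_1(x_2'+z_1')+x_2(x_1'+z_2')$. So $|h^\Gamma|$ equals 2 on the four labels with $z'=(x_2',x_1')$, and it vanishes on the other twelve.

Property (2) holds for every choice of the $b_{ta}$ and $g_{ta}$. Its first statement follows from the definition of $G_t$. For the second, write
$$h_t=\sum_c\mathbf 1[G_t(u)=c]\cdot4^m\mathbf 1[v=c].$$
The function $\mathbf 1[G_t(u)=c]$ is a sum of products, over the cells, of functions of the form in (i). It is therefore unchanged by $\Gamma$. For each $u$ exactly one $c$ contributes, so (ii) gives $|h_t^\Gamma|=2^m$ everywhere.

For property (1) we choose the parameters at random. Since $h_t=\sum_{\alpha_t\in\mathbb F_2^{2m}}(-1)^{\alpha_t\cdot(v+G_t(u))}$, we have
$$\prod_th_t=\sum_{\alpha=(\alpha_1,\dots,\alpha_K)}\chi_\alpha,\qquad\chi_\alpha=(-1)^{\sum_t\alpha_t\cdot(v+G_t(u))}.$$
The tuples with at most one nonzero entry contribute $1+\sum_t(h_t-1)$. Hence $e$ is the sum of $\chi_\alpha$ over the tuples with at least two nonzero entries.

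Fix such a tuple, and for $i\in\{0,1\}$ put
$$c_{a,i}=\sum_{t:\,b_{ta}=i}\alpha_t\cdot g_{ta}\in\mathbb F_2 .$$
By (2),
$$\chi_\alpha=(-1)^{(\sum_t\alpha_t)\cdot v}\prod_{a=1}^L(-1)^{c_{a,0}\,q(u_{a,0})+c_{a,1}\,q(u_{a,1})}.$$
Call cell $a$ *crossed* if $c_{a,0}=c_{a,1}=1$. A crossed cell contributes a factor of norm $1/2$, by (iv). Every other factor has norm one, by (i) and (iii). So $\|\chi_\alpha\|_\Gamma=2^{-C}$, where $C$ is the number of crossed cells.

Now take all the $b_{ta}$ and $g_{ta}$ independent and uniform. Pick $t\ne t'$ with $\alpha_t\ne0$ and $\alpha_{t'}\ne0$. With probability $1/2$ we have $b_{ta}\ne b_{t'a}$. In that case the independent uniform bits $\alpha_t\cdot g_{ta}$ and $\alpha_{t'}\cdot g_{t'a}$ enter different sums, so $(c_{a,0},c_{a,1})$ is uniform.

Each cell is thus crossed with probability at least $1/8$, independently of the others, and
$$\mathbb E\,\|\chi_\alpha\|_\Gamma\le(15/16)^L .$$
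There are at most $4^{mK}$ tuples, and $(15/16)^{11}<1/2$. With $L=44mK$,
$$\mathbb E\,\|e\|_\Gamma\le4^{mK}\,2^{-4mK}=4^{-mK}.$$
Some choice of the parameters does at least as well as this average. ∎

## Appendix B: Proof of Lemma 4

Let
$$c=\frac{1-\theta}{1+\theta},\qquad\lambda(w)=\frac{1+\theta^2}{2}-\frac{1-\theta^2}{4}\Big(w+\frac1w\Big),\qquad B(w)=\frac{w-c}{1-cw}.$$
The map $\lambda$ sends the unit circle onto $[\theta^2,1]$, and it satisfies $\lambda(c)=0$ and $\lambda(1)=\theta^2$. Since $0<\epsilon<\theta^2$, there is $w_0\in(c,1)$ with $\lambda(w_0)=\epsilon$.

The function $w^nP(\lambda(w))$ is a polynomial in $w$ with a zero of order at least $j=\lceil\theta n\rceil$ at $c$. Its quotient by $B(w)^j$ is therefore holomorphic on a neighborhood of the closed unit disk. On the unit circle $|B|=1$, while $0<B(w_0)<1$. The maximum principle gives
$$w_0^n\,|P(\epsilon)|\le B(w_0)^{\theta n}\max_{\theta^2\le\lambda\le1}|P(\lambda)| .$$

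We may thus take $\gamma=B(w_0)^\theta/w_0$, provided that this number is less than one. Let $\psi(w)=\theta\ln B(w)-\ln w$, so that $\psi(1)=0$. Using $\theta(1-c^2)=(1-c)^2$, we find for $c<w<1$ that
$$\psi'(w)=\frac{\theta(1-c^2)}{(w-c)(1-cw)}-\frac1w=\frac{c(1-w)^2}{w(w-c)(1-cw)}>0 .$$
Hence $\psi(w_0)<0$, and so $\gamma<1$. ∎

## Appendix C: Proof of Corollary 2

(a) Take $K=4$, index the flags by $t\in\mathbb F_2^2$, and store the flag in one extra Bell pair:
$$\tau=\frac14\sum_t\beta_t\otimes\rho_t .$$
Discarding Alice's half of that pair leaves $\rho$ and a maximally mixed qubit held by Bob. By Theorem 1, what remains has $E_D\le m/2+2$.

For $m\ge17$, the lower bound of Theorem 1 is positive. So a fixed number of copies of $\tau$ yields one ebit to any prescribed accuracy.

Given a perfect ebit, Alice teleports her half of the flag pair to Bob, who measures $t$ and announces it. They then obtain $m$ perfect ebits as in Section V, and reserve one for the next copy. All these steps are exact, so the final error in trace distance is at most that of the initial ebit. Hence $E_D(\tau)\ge m-1$.

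(b) At each use, the channel draws $t$ uniformly and applies the Pauli error with label $w$ with probability $4^{-N}h_t(w)$. Its Choi state is $\rho$. For a Pauli channel, $Q_2$ equals the distillable entanglement of the Choi state [1], which gives the upper bound.

If the receiver learns $t$, he announces it. Sending halves of $N$ ebits through the channel then produces $\rho_t$ with $t$ known to both parties. The protocol of Section V followed by teleportation transmits $m$ qubits per use. ∎
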